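\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\hit}{\rightharpoonup}
\newcommand{\NFQS}{\textnormal{\textsf{NFQS}}}
\newcommand{\NSFQS}{\textnormal{\textsf{NSFQS}}}

\begin{document}

\title[Hopf actions and the center of a quantization]
{Finite dimensional Hopf actions and the center of a deformation quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a quantum formal deformation of a commutative domain $A_0$, and let $Z$ be the center of its completed quotient division algebra. We show that a finite dimensional Hopf action on $A$ factors through a group algebra if and only if the induced action on $Z$ does. So the triviality of the Poisson center in a theorem of Etingof and Walton can be replaced by the triviality of $Z$. For finitely generated $A_0$, this weaker condition is also necessary once quadratic extensions are allowed.
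\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero. All Hopf algebras in this paper are finite dimensional. Following \cite{EW3}, an algebra has {\it No Finite Quantum Symmetry} (\NFQS) when all Hopf actions on it factor through group algebras, and we write \NSFQS{} for the same property restricted to semisimple Hopf algebras. Commutative domains have \NSFQS{} \cite{EW1}, and Weyl algebras have \NFQS{} \cite{CEW1,CEW2}. Etingof and Walton \cite[Theorem~3.3]{EW3} proved that a quantum formal deformation $A$ of a commutative domain $A_0$ has \NFQS{} if the fraction field $Q(A_0)$ has trivial Poisson center. They later obtained \NFQS{} for filtered deformations whose reductions modulo large primes are PI and whose reductions modulo prime powers satisfy a nondegeneracy condition \cite{EW4}. For Hopf actions on Poisson algebras, see \cite{AGW}.

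The Poisson bracket records only the leading term of the commutator. Our goal is to show that the question is governed by the center $Z_A$ of the completed quotient division algebra of $A$, which we call the {\it quantum center}. With no hypothesis on $A$, we prove that {\it a Hopf action on $A$ factors through a group algebra if and only if the induced action on $Z_A$ does} (Theorem~\ref{structure}). Hence $A$ has \NFQS{} whenever $Z_A=k((\hbar))$. This can happen for $A_0$ of dimension $n$ with a Poisson center of transcendence degree $n-2$ (Example~\ref{torus}). For finitely generated $A_0$, the condition $Z_A=k((\hbar))$ is equivalent to \NFQS{} for all finite extensions of the localization $Q(A)$ (Theorem~\ref{converse}). We also show that a Hopf algebra acting inner-faithfully on $A$ always acts inner-faithfully on a field (Corollary~\ref{fields}). Table~1 compares these results, and their analogues for a filtered deformation $\widetilde A$, with the earlier ones.

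\medskip
\begin{center}
{\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Property & Module algebra & Hypothesis & Reference\\
\hline\hline
\NSFQS & $A$ & none & \cite[Prop.~3.1]{EW3}\\
\NFQS & $A$ & trivial Poisson center & \cite[Thm~3.3]{EW3}\\
\NFQS & $\widetilde A$, filtration preserved & trivial Poisson center & \cite[Cor.~3.4]{EW3}\\
\NSFQS & $\widetilde A$ with PI reductions & none & \cite[Thm~2.4]{EW4}\\
\NFQS & $\widetilde A$ with PI reductions & nondegeneracy & \cite[Thm~3.5]{EW4}\\
\hline\hline
\NFQS & $A$ & $Z_A$ trivial & {\bf Theorem~\ref{main}}\\
\NFQS{} over $k((\hbar))$ & $A[\hbar^{-1}]$, $A_0$ not a field & $Z_A$ trivial & {\bf Theorem~\ref{main}}\\
\NFQS & $\widetilde A$ Ore, filtration preserved & $Q(\widetilde A)$ has center $k$ & {\bf Theorem~\ref{filtered}}\\
\NFQS & $\widetilde A$ with PI reductions & $Q(\widetilde A)$ has center $k$ & {\bf Theorem~\ref{filtered}}\\
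\hline
\end{tabular}

\medskip
\textsc{Table 1}. Earlier results (top) and the results of this paper (bottom)}
\end{center}
\medskip

We have not removed the PI hypothesis from the last row. Whether it holds automatically is an open question; see Remark~\ref{PIrem}.

\section{Preliminaries}

We first fix notation for deformations and list the results on Hopf actions that will be quoted. We then show that Hopf actions extend to the completed localization of a deformation.

\subsection{Deformations and their localizations}

Let $A_0$ be a commutative domain over $k$, and let $A$ be a {\it quantum formal deformation} of $A_0$, that is, a topologically free $k[[\hbar]]$-algebra with $A/\hbar A=A_0$. Hopf actions on $A$ are understood to be $k[[\hbar]]$-linear.

Write $Q(-)$ for the classical quotient ring, and put $\Sigma=A\setminus\hbar A$. By \cite[Lemma~2.6]{EW3}, the image of $\Sigma$ in each $A/\hbar^{n}A$ is a two-sided Ore set, and
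$$Q(A):=\varprojlim Q(A/\hbar^{n}A)$$
is a quantum formal deformation of the field $Q(A_0)$.

\begin{definition}[$D_A$, $Z_A$]
Set $D_A=Q(A)[\hbar^{-1}]$. This is a division algebra, complete for the $\hbar$-adic valuation $v$, with residue field $Q(A_0)$. Its center $Z_A$ is the {\it quantum center} of $A$. We call it {\it trivial} if $Z_A=k((\hbar))$.
\end{definition}

\begin{lemma}\label{center}
The field $k((\hbar))$ is algebraically closed in $Z_A$, and $Z_A$ is trivial if and only if its residue field is $k$. In particular, $Z_A$ is trivial if the Poisson center of $Q(A_0)$ is.
\end{lemma}

\begin{proof}
By successive approximation, a field between $k((\hbar))$ and $Z_A$ with residue field $k$ equals $k((\hbar))$. Apply this to a finite extension of $k((\hbar))$ in $Z_A$, and to $Z_A$ itself. Finally, the Poisson bracket is the reduction of $\hbar^{-1}[\,,\,]$, so residues of central elements are Poisson central.
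\end{proof}

The last statement holds equally for the brackets of higher depth of \cite[Remark~4.3]{EW3}.

\subsection{Hopf actions}

Let $H$ be a Hopf algebra over a field $F$, with antipode $S$, acting on an $F$-algebra $B$. We identify $B\otimes H^*$ with $\Hom_F(H,B)$, and $B$ with $B\otimes 1$. The coaction is the algebra homomorphism
$$\rho:B\to B\otimes H^*,\qquad \rho(b)(h)=h\cdot b.$$
The formula $(h\hit m)(h')=m(h'h)$ makes $B\otimes H^*$ an $H$-module algebra, and $h\hit\rho(b)=\rho(h\cdot b)$.

The {\it coefficient space} of the action is the smallest subspace $V\subset H^*$ with $\rho(B)\subset B\otimes V$. It is a subcoalgebra, so the subalgebra that it generates is a Hopf subalgebra $\overline H^{\,*}$. Then $\overline H$ is the smallest Hopf quotient of $H$ through which the action factors, and the action is {\it inner-faithful} if $\overline H=H$. These constructions commute with extension of $F$.

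We use the following known results.
\begin{enumerate}
\item[(H1)] If $B$ is a division algebra, then so is $B^H$, and the left dimension of $B$ over $B^H$ is at most $\dim H$ \cite[Corollary~2.3]{BCF}.
\item[(H2)] If $B$ is an Ore domain, then the action extends uniquely to $Q(B)$ \cite[Theorem~2.2]{SV}.
\item[(H3)] If $F$ has characteristic zero and $S^2=\mathrm{id}$, then $H$ is semisimple \cite{LR}.
\item[(H4)] Let $F$ be algebraically closed of characteristic zero. If $H$ is cocommutative, then it is a group algebra (Cartier--Gabriel--Kostant). If $H$ is semisimple and $B$ is a commutative domain, then $\overline H$ is a group algebra \cite[Theorem~1.3]{EW1}.
\end{enumerate}

\subsection{Continuous actions}

In this subsection $H$ is a Hopf algebra over $k((\hbar))$ acting on $B:=A[\hbar^{-1}]$, and $D:=D_A$. The action is {\it continuous} if each $h\in H$ maps $A$ into $\hbar^{-N}A$ for some $N$.

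Choose a basis of $H^*$ whose multiplication constants lie in $k[[\hbar]]$. For $m\in D\otimes H^*$, let $v(m)$ be the least valuation of a coordinate of $m$, so that $v(mm')\ge v(m)+v(m')$. The map
$$\theta:B\otimes H^*\to B\otimes H^*,\qquad a\otimes f\mapsto (1\otimes f)\rho(a),$$
is bijective, with inverse $a\otimes f\mapsto(1\otimes f)\cdot(1\otimes S^{-1})\rho(a)$. It satisfies
\begin{equation}\label{theta}
\theta(ma)=\theta(m)\rho(a)\qquad (m\in B\otimes H^*,\ a\in B).
\end{equation}

\begin{lemma}\label{extend}
A continuous action on $B$ extends uniquely to a continuous action on $D$.
\end{lemma}

\begin{proof}
Here $O(1)$ denotes a quantity bounded in terms of the action and the chosen basis. Since $\theta$ and $\theta^{-1}$ are bounded, \eqref{theta} gives
$$v(m\rho(s))=v(m)+O(1)\qquad (s\in\Sigma)$$
for $m\in B\otimes H^*$. The estimate persists for the elements $t^{-1}m$ with $t\in\Sigma$. These are dense, so it holds on all of $D\otimes H^*$. Therefore $\rho(s)$ is invertible in the Artinian ring $D\otimes H^*$, and $v(\rho(s)^{-1})=O(1)$.

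Let $W$ be the closure of the set $X=\{\rho(s)^{-1}\rho(a): s\in\Sigma,\ a\in B\}$. Given $s$ and $a$, the Ore condition provides $t\in\Sigma$ and $b\in B$ with $v(ta-bs)$ as large as we wish. The identity
$$\rho(a)\rho(s)^{-1}-\rho(t)^{-1}\rho(b)=\rho(t)^{-1}\rho(ta-bs)\rho(s)^{-1}$$
then shows that $\rho(a)\rho(s)^{-1}\in W$. Moreover, $W$ is stable under left multiplication by $\rho(\Sigma)^{-1}$, right multiplication by $\rho(B)$, and addition of elements of $\rho(B)$. So sums and products of two elements of $X$ lie in $W$, and $W$ is a ring.

Evaluation at $1\in H$ is a continuous ring homomorphism $W\to D$ taking $\rho(s)^{-1}\rho(a)$ to $s^{-1}a$. We have $v(w)\ge v(w(1))-O(1)$ on $X$, hence on $W$. So this homomorphism is injective with closed dense image, and its inverse is a continuous extension $D\to D\otimes H^*$ of $\rho$. A continuous homomorphism out of $D$ is determined by its restriction to $B$. This gives the coaction axioms and uniqueness.
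\end{proof}

By uniqueness, the actions on $B$ and on $D$ factor through the same Hopf quotients of $H$. The next proof adapts the stability lemma of Jewell and Sinclair \cite{JS}.

\begin{lemma}\label{automatic}
If $A_0$ is not a field, then every action of $H$ on $B$ is continuous.
\end{lemma}

\begin{proof}
Let $Y\subset B\otimes H^*$ be the set of limits of convergent sequences $\rho(a_i)$ with $a_i\to0$. It is a closed subspace, and $Y\rho(B)\subset Y$. By the closed graph theorem for Banach spaces over $k((\hbar))$, the map $\rho$ is continuous modulo $Y$. We must show that $Y=0$.

Take $0\ne b_0\in A_0$ and a lift $b\in A$. Right multiplication by $\rho(b)$ on the left $D$-space $D\otimes H^*$ has finitely many central eigenvalues. So, after adding to $b$ a suitable element of $k\hbar$, we may assume that $\rho(b)$ is invertible in $D\otimes H^*$. Then the subspaces $Y_n=Y\rho(b)^n$ are closed. Let $\pi_n$ be the quotient map of $D\otimes H^*$ by $Y_n$, and give its target the quotient valuation. The map $a\mapsto\pi_n\rho(ab^n)$ is continuous, so there are integers $0\le N_0<N_1<\cdots$ such that $v(\pi_n\rho(ab^n))\ge0$ whenever $v(a)\ge N_n$.

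Suppose that $Y_1\ne Y$. Then $Y_{n+1}\ne Y_n$, so $a\mapsto\pi_{n+1}\rho(ab^n)$ is discontinuous, and hence unbounded on $\hbar^{N_n}A$. Choose $a_n\in\hbar^{N_n}A$ inductively so that
$$v\Bigl(\pi_{n+1}\rho\bigl(\textstyle\sum_{i\le n}a_ib^i\bigr)\Bigr)<-n,$$
and put $a=\sum_{i\ge0}a_ib^i$. The tail $\sum_{i>n}a_ib^i$ has the form $a'b^{n+1}$ with $v(a')\ge N_{n+1}$. Thus $v(\rho(a))\le v(\pi_{n+1}\rho(a))<-n$ for every $n$, which is absurd.

So $Y=Y\rho(b)$, and by \eqref{theta} all coordinates of elements of $\theta^{-1}(Y)$ lie in $Bb$. If $Y\neq 0$, fix such a coordinate of valuation $0$. Its residue $c_0\in A_0$ is then divisible by every nonzero $b_0$. Taking $b_0=c_0x$ shows that every nonzero $x\in A_0$ is invertible, contrary to the hypothesis.
\end{proof}

\section{The main results}

We begin with a structure theorem that holds for every $A$, and derive the results on formal deformations from it. Its proof occupies Section~\ref{pf1}. The filtered version, Theorem~\ref{filtered}, is proved in Section~\ref{pf2}.

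\begin{theorem}\label{structure}
Let $A$ be a quantum formal deformation of a commutative domain. Let $H$ be a Hopf algebra over $k$ or over $k((\hbar))$, acting on $A[\hbar^{-1}]$ by continuous $k((\hbar))$-linear operators. Extend the action to $D=D_A$ by Lemma~\ref{extend}, and let $Z$ be the center of $D$.
\begin{enumerate}
\item The centralizer of $D^H$ in $D$ is $Z$, and $Z$ is $H$-stable.
\item The actions on $Z$ and $D$ extend to an $H$-module algebra structure on the commutative domain $\Sym_Z(D)=Z\oplus D\oplus\Sym^2_Z(D)\oplus\cdots$.
\item The following are equivalent:
\begin{enumerate}
\item the action on $D$ factors through a group algebra;
\item the action on $Z$ factors through a group algebra;
\item the action on $D$ factors through a semisimple Hopf algebra.
\end{enumerate}
\end{enumerate}
\end{theorem}

In view of Lemma~\ref{center}, parts (1) and (2) of our main theorem strengthen Theorems~3.3 and~3.2 of \cite{EW3}, respectively. In part (3) the action need not preserve $A$.

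\begin{theorem}\label{main}
Let $A$ be a quantum formal deformation of a commutative domain $A_0$, with trivial quantum center.
\begin{enumerate}
\item Every action on $A$ of a Hopf algebra over $k$ factors through a group algebra.
\item Every action on $A$ of a formal deformation $H$ of a Hopf algebra factors through a Hopf homomorphism $H\to k[[\hbar]]G$, where $G$ is a finite group acting on $A$.
\item Every continuous action on $A[\hbar^{-1}]$ of a Hopf algebra over $k((\hbar))$ factors through a group algebra. Continuity need not be assumed if $A_0$ is not a field.
\end{enumerate}
\end{theorem}

\begin{proof}
The action on $Z_A=k((\hbar))$ is given by the counit. So (1) and (3) follow from Theorem~\ref{structure}(3) and Lemma~\ref{automatic}.

For (2), we first record a general fact.
\begin{itemize}
\item[($*$)] For any $A$, a finite group $G$ of continuous $k((\hbar))$-algebra automorphisms of $D_A$ preserves $v$ and acts faithfully on $Q(A_0)$.
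\end{itemize}
Indeed, the bound $v(ga)\ge v(a)-N$, applied to the powers of $a$, gives $v(ga)\ge v(a)$. If $g$ is trivial on $Q(A_0)$, then $1+g+\dots+g^{|G|-1}$ reduces to $|G|\cdot\mathrm{id}$. So this operator is injective, and $g=1$.

By (3), the inner-faithful quotient of $H[\hbar^{-1}]$ is $k((\hbar))G$ for such a group $G$, and $G$ preserves $A$ by ($*$). Let $\sum c_gg$ be the image of an element of $H$. If some $c_g$ had a pole, then clearing the pole and reducing modulo $\hbar$ would give a linear relation among the distinct homomorphisms $g:A_0\to Q(A_0)$. This contradicts Dedekind's lemma.
\end{proof}

For the converse we use the Sweedler Hopf algebra. It is generated by a grouplike element $g$ and an element $\xi$, with $\Delta(\xi)=\xi\otimes1+g\otimes\xi$, $g^2=1$, $\xi^2=0$ and $g\xi=-\xi g$. If an algebra has an automorphism $g$ of order two and a central unit $t$ with $g(t)=-t$, then
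\begin{equation}\label{sweedler}
\xi\cdot a=(2t)^{-1}\bigl(a-g(a)\bigr)
\end{equation}
defines an action of the Sweedler algebra on it. Since $\xi$ lies in the radical and $\xi\cdot t=1$, this action does not factor through a group algebra. For actions of this type on fields, see \cite{EW2}.

By a {\it finite} (resp.\ {\it quadratic}) {\it extension} of $Q(A)$ we mean a quantum formal deformation of a finite (resp.\ quadratic) field extension of $Q(A_0)$ that contains $Q(A)$ as a $k[[\hbar]]$-subalgebra, compatibly with reduction modulo $\hbar$.

\begin{theorem}\label{converse}
Suppose that the field $Q(A_0)$ is finitely generated over $k$. The following are equivalent:
\begin{enumerate}
\item the quantum center of $A$ is trivial;
\item every finite extension of $Q(A)$ has \NFQS;
\item every quadratic extension of $Q(A)$ has \NFQS.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and let $A'$ be a finite extension. By completeness, $D_{A'}$ has finite left dimension over $D_A$. So any $z\in Z_{A'}$ satisfies a monic equation over $D_A$; take one of least degree. Its commutator with an element of $D_A$ is an equation of smaller degree, so its coefficients lie in $Z_A=k((\hbar))$. By Lemma~\ref{center}, $z\in k((\hbar))$. Now Theorem~\ref{main} gives (2). Clearly (2) implies (3).

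Suppose that (1) fails. By Lemma~\ref{center}, some central $z\in Q(A)$ has residue $z_0\notin k$. The algebraic closure of $k(z_0)$ in $Q(A_0)$ is finite over $k(z_0)$, while the elements $z_0-\lambda$, $\lambda\in k$, are independent modulo squares in $k(z_0)$. So some $z_0-\lambda$ is not a square in $Q(A_0)$. Then $Q(A)[t]/(t^2-z+\lambda)$ is a quadratic extension, and \eqref{sweedler} shows that it does not have \NFQS.
\end{proof}

Reduction modulo $\hbar$ can destroy inner-faithfulness \cite[Remark~2.10]{EW3}. Nevertheless, the Hopf algebras that act inner-faithfully on quantum deformations are exactly the {\it Galois-theoretical} ones of \cite{EW2}.

\begin{corollary}\label{fields}
A Hopf algebra over $k$ acts inner-faithfully on some quantum formal deformation of a commutative domain if and only if it acts inner-faithfully on some field containing $k$.
\end{corollary}

\begin{proof}
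An action on $A$ gives an action on the fraction field of $\Sym_{Z_A}(D_A)$, by Theorem~\ref{structure}(2) and (H2). This field contains $A$ as a submodule. For the other direction, take the trivial deformation of a field.
\end{proof}

Now let $\widetilde A$ be a $\mathbb Z_+$-filtered algebra such that $\operatorname{gr}\widetilde A$ is a commutative domain. As in \cite{EW4}, $\widetilde A$ {\it has PI reductions} if $\operatorname{gr}\widetilde A$ is finitely generated and $\widetilde A$ has an order over a finitely generated ring $R_0\subset k$ whose reductions along all homomorphisms $R_0\to\overline{\mathbb F}_p$ are PI for $p\gg0$. Examples include enveloping algebras of finite dimensional Lie algebras, finite W-algebras, and spherical symplectic reflection algebras \cite[Section~2.3]{EW4}.

\begin{theorem}\label{filtered}
Let a Hopf algebra $H$ over $k$ act on $\widetilde A$. Assume either that
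\begin{enumerate}
\item[(i)] $\widetilde A$ is an Ore domain and $H$ preserves the filtration, or that
\item[(ii)] $\widetilde A$ has PI reductions.
\end{enumerate}
Then statements \textnormal{(1)--(3)} of Theorem~\ref{structure} hold for $D=Q(\widetilde A)$. In particular, if the center of $Q(\widetilde A)$ is $k$, then the action factors through a group algebra.
\end{theorem}

\begin{example}\label{torus}
Let $A$ be the $\hbar$-adically completed quantum torus with generators $x_1^{\pm1},\dots,x_n^{\pm1}$ and relations $x_ix_j=q_{ij}x_jx_i$, where $q_{ij}\in1+\hbar k[[\hbar]]$ and $q_{ij}q_{ji}=1$. Let $q$ be the corresponding bicharacter of $\mathbb Z^n$. We claim that {\it $A$ has \NFQS{} if and only if $q$ is nondegenerate}.

Modulo each power of $\hbar$, the algebra $Q(A)$ embeds in the ring of twisted series in the $x_i$ with lexicographically well-ordered support, since that ring is a deformation of a field. So each element of $Q(A)$ is determined by an expansion $\sum c_mx^m$ with $c_m\in k[[\hbar]]$. Conjugation by $x^l$ multiplies $c_m$ by $q(l,m)$. Hence $Z_A$ is trivial if $q$ is nondegenerate. If $q$ is degenerate, then its radical contains a primitive vector $m$, because $1+\hbar k[[\hbar]]$ is torsion-free. In this case apply \eqref{sweedler}, with $t=x^m$ and with $g$ a suitable change of signs of the $x_i$.

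For instance, let $n\ge3$, let $q_{1j}=\exp(\hbar^{j-1})$ for $j\ge2$, and let $q_{ij}=1$ for $i,j\ge2$. Then $q$ is nondegenerate, so $A$ has \NFQS. The Poisson bracket is nonzero and has center $k(x_3,\dots,x_n)$, so neither Theorem~3.3 nor Remark~4.3 of \cite{EW3} applies.
\end{example}

\begin{example}
Let $\mathfrak g$ be a finite dimensional Lie algebra with $k(\mathfrak g^*)^{\mathfrak g}=k$. Taking leading terms shows that $Q(U(\mathfrak g))$ has center $k$. By Theorem~\ref{filtered}(ii), all Hopf actions on $U(\mathfrak g)$ factor through group algebras, whether or not they preserve the filtration. An example is the Lie algebra with $[t,x]=x$, $[t,y]=\lambda y$, $[x,y]=0$ and $\lambda\notin\mathbb Q$. Its dimension is odd, so it lies outside the generically symplectic case of \cite[Theorem~3.6]{EW4}.
\end{example}

\section{Proof of Theorem \ref{structure}}\label{pf1}

We isolate a property of Hopf actions on division algebras that implies the conclusions of the theorem, and then verify it for deformations.

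\subsection{Tame actions}

Let $H$ be a Hopf algebra of dimension $d$ over a field $F$, acting on a division algebra $D$ with center $Z$.

\medskip
\noindent{\it Notation} ($E$, $M$, $C$). Put $E=D^H$. Let $M=D\rho(D)$ be the left $D$-span of $\rho(D)$ in $D\otimes H^*$, and let $C=M\cap(Z\otimes H^*)$.
\medskip

For commutative $D$, the space $C=M$ is the coideal subalgebra used in \cite{Sk,EW1,CEW2,EW3}.

\begin{lemma}\label{descent}
Suppose that the centralizer of $E$ in $D$ is $Z$. Then $Z$ is $H$-stable, $C$ is a $Z$-subalgebra of $Z\otimes H^*$ that contains $\rho(Z)$ and is stable under $\hit$, and $M=D\otimes_ZC$.
\end{lemma}

\begin{proof}
Since $H$ acts by $E$-bimodule maps, it preserves the centralizer of $E$. Fix a basis of $H^*$. The left subspace $M\subset D^d$ has a unique basis in reduced row echelon form. For $0\ne e\in E$ we have $\rho(e)=e$, so $eMe^{-1}=M$, and conjugation by $e$ fixes this basis. Thus its entries lie in $Z$, and $M=D\otimes_ZC$. As $C$ commutes with $D$, we have $CM=DC\rho(D)\subset M$, so $C$ is a subalgebra. Finally, $M$ is stable under $\hit$ because $\rho(D)$ is, and so is $C$.
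\end{proof}

\begin{definition}
The action is {\it tame} if the centralizer of $E$ in $D$ is $Z$ and the algebra $C$ is commutative and reduced.
\end{definition}

\begin{proposition}\label{tame}
Suppose that the action is tame, that $F$ has characteristic zero, and that $F$ is algebraically closed in $Z$. Then statements \textnormal{(1)--(3)} of Theorem~\ref{structure} hold, with ``group algebra'' replaced by ``cocommutative Hopf algebra''.
\end{proposition}

\begin{proof}
Statement (1) is contained in Lemma~\ref{descent}.

For (2), put $P=\Sym_Z(D)$. The subring $P\otimes_ZC$ of $P\otimes_FH^*$ is commutative. The map $\rho:D\to D\otimes_ZC\subset P\otimes_ZC$ is semilinear over the ring homomorphism $\rho:Z\to C$. So these two maps extend to an $F$-algebra homomorphism $P\to P\otimes_FH^*$. It is a coaction, since the axioms can be checked on the generators $Z$ and $D$.

We turn to (3). Clearly (a) implies (b). To see that (c) implies (a), we may replace $H$ by a semisimple quotient, as this does not change $E$, $M$ or $C$. Then $\overline F\otimes H$ is semisimple and acts on $\overline F\otimes P$, which is a polynomial ring over the field $\overline F\otimes Z$. By (H4), the coefficient space of $P$ generates a commutative subalgebra of $H^*$. It contains the coefficient space of $D$, so (a) holds.

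It remains to show that (b) implies (c). We will construct an invariant trace on $C$ after extension of scalars. Let $\Omega$ be an algebraic closure of $Z$, and let $r=\dim_ZC$. Put $C'=\Omega\otimes_ZC\cong\Omega^r$, and let $C''\subset C'$ be the $\Omega$-span of $\rho(Z)$. Both are $H$-module algebras under $\hit$. A character $\chi:C'\to\Omega$ defines an $F$-embedding $\sigma_\chi=\chi\circ\rho:Z\to\Omega$ and an $H$-linear algebra homomorphism
$$T_\chi:C'\to\Hom_F(H,\Omega),\qquad T_\chi(c)(h)=\chi(h\hit c).$$

\smallskip
\noindent{\it Step 1: $T_\chi$ is injective, and its image depends only on $\sigma_\chi$.}
Let $D'=D\otimes_Z\Omega$. The ring homomorphism $\phi=(1\otimes\chi)\rho:D\to D'$ extends $\sigma_\chi$. For $a\in D$ we have
$$\phi\circ\bigl(\rho(a)\bigr)=(1\otimes T_\chi)\rho(a)\quad\text{in }\Hom_F(H,D'),$$
since both sides send $h$ to $\phi(h\cdot a)$. On $M$, the map $m\mapsto\phi\circ m$ is $\phi$-semilinear and the map $1\otimes T_\chi$ is $D$-linear. Each of $\rho(D)$ and $C$ spans $M$ over $D$. Hence the sets $\{\sigma_\chi\circ c:c\in C\}$ and $T_\chi(C)$ have the same left $D'$-span. They lie in $\Hom_F(H,\Omega)$, so they have the same $\Omega$-span. The span of the first set has dimension $r$, because a field embedding preserves the rank of a matrix. This proves the claim.

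\smallskip
\noindent{\it Step 2: an invariant trace.}
Let $\Gamma$ be the finite group of $H$-linear $\Omega$-algebra automorphisms of $C'$ that fix $C''$ pointwise. Suppose that two characters $\chi,\chi'$ agree on $C''$. By Step~1, $\gamma=T_{\chi'}^{-1}T_\chi$ is defined. It lies in $\Gamma$, as $T_\chi$ and $T_{\chi'}$ agree on the $H$-stable subalgebra $C''$. Evaluation at $1\in H$ gives $\chi'\gamma=\chi$. So the orbits of $\Gamma$ are the fibers of $\operatorname{Spec}C'\to\operatorname{Spec}C''$. Consequently $\sum_{\gamma\in\Gamma}\gamma$ sends each primitive idempotent of $C'$ to a positive integer multiple of a primitive idempotent of $C''$.

By (b) and (H4), $\Omega\otimes H$ acts on $C''$ through a group algebra, so it preserves $\Tr_{C''/\Omega}$. Thus
$$\tau=\Tr_{C''/\Omega}\circ\textstyle\sum_{\gamma\in\Gamma}\gamma$$
is an $H$-invariant functional on $C'$ that is nonzero on every primitive idempotent.

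\smallskip
\noindent{\it Step 3: the antipode.}
The form $(c,c')=\tau(cc')$ is nondegenerate, symmetric and invariant. Therefore
$$(h\hit c,c')=(c,S(h)\hit c')=(S^2(h)\hit c,c').$$
So $S^2(h)-h$ annihilates $C$, hence $M$, hence $D$. This means that $S^2$ is the identity on the coefficient space of $D$, and thus on the algebra $\overline H^{\,*}$ that it generates. By (H3), $\overline H$ is semisimple.
\end{proof}

\subsection{Continuous actions are tame}

The proof in \cite{EW3} begins by reducing the action modulo $\hbar$. We reduce a suitable lattice in $M$ instead, which retains the commutators of all orders.

\begin{proposition}\label{valued}
Let $F$ be $k$ or $k((\hbar))$, and let $D$ be a division $F$-subalgebra of $D_A$ containing $\hbar$. Let a Hopf algebra $H$ over $F$ act on $D$. Assume that $\hbar\in D^H$, and that $v(h\cdot a)-v(a)$ is bounded below on $D\setminus\{0\}$ for each $h\in H$. Then the action is tame.
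\end{proposition}

\begin{proof}
Let $\mathcal O=D\cap Q(A)$. Let $K=\mathcal O/\hbar\mathcal O$, a field of characteristic zero, and let $K_E\subset K$ be the residue field of $E$. Lifts of $K_E$-independent elements of $K$ are left independent over $E$. So $[K:K_E]\le d$ by (H1); compare \cite[Lemma~4.1]{EW3}.

Suppose that $c\in D$ centralizes $E$ but is not central. Let $n$ be the largest integer with $[c,\mathcal O]\subset\hbar^n\mathcal O$. Then $\hbar^{-n}[c,-]$ induces a nonzero derivation of $K$ that vanishes on $K_E$. This is impossible, as $K/K_E$ is finite and separable. So the centralizer of $E$ is $Z$, and Lemma~\ref{descent} applies.

Let $L=\mathcal O\rho(\mathcal O)$ be the left $\mathcal O$-span of $\rho(\mathcal O)$. Then $M=L[\hbar^{-1}]$, and by hypothesis $L\subset\hbar^{-N}\mathcal O^d$ for some $N$. Make $L$ an $\mathcal O$-bimodule by $a\cdot m\cdot b=am\rho(b)$. It is generated by $1$, and $e\cdot1=1\cdot e$ for $e\in E\cap\mathcal O$. Hence $L/\hbar L$ is a cyclic module over $K\otimes_{K_E}K$. The latter ring is a finite product of fields, so the bimodule endomorphism ring of $L/\hbar L$ is also a finite product of fields.

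Put $C_L=C\cap L$. For $c\in C_L$ and $a,b\in\mathcal O$ we have
$$c\,a\rho(b)=a\,c\,\rho(b)\in L.$$
So $C_L$ is a ring, and it acts on $L$ by bimodule endomorphisms through left multiplication. The kernel of its action on $L/\hbar L$ is $C\cap\hbar L=\hbar C_L$. It follows that $C_L/\hbar C_L$ is commutative and reduced.

The ring $\mathcal O_Z=\mathcal O\cap Z$ is a discrete valuation ring with uniformizer $\hbar$, and $C_L\subset\hbar^{-N}\mathcal O_Z^d$ is a finite free module over it. So $C_L/\hbar C_L$ is a finite \'etale algebra over an infinite field, and is therefore generated by one element. By Nakayama's lemma, the $\mathcal O_Z$-algebra $C_L$ is generated by one element too, so it is commutative. It is reduced because $C_L/\hbar C_L$ is. The same then holds for $C=C_L[\hbar^{-1}]$.
\end{proof}

\subsection{End of the proof}

By Lemma~\ref{extend} and Proposition~\ref{valued}, the action on $D_A$ is tame. By Lemma~\ref{center}, Proposition~\ref{tame} applies. For Hopf algebras over $k$ this finishes the proof, by (H4).

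For $F=k((\hbar))$, we must still show that a cocommutative $H$ acting continuously and inner-faithfully on $D_A$ is a group algebra. By Puiseux's theorem and (H4), there is a field $F'=k((\hbar^{1/n}))$ such that $F'\otimes_FH$ is a group algebra $F'G$. The group $G$ acts faithfully and continuously on $F'\otimes_FD_A$. This is the division algebra attached to the deformation $Q(A)[\hbar^{1/n}]$ of $Q(A_0)$, with parameter $\hbar^{1/n}$. By the fact ($*$) in the proof of Theorem~\ref{main}, which was established directly, $G$ acts faithfully on $Q(A_0)$. The Galois group of $F'/F$ normalizes $G$ and acts trivially on $Q(A_0)$, so it centralizes $G$. Thus $G\subset H$ and $H=FG$. \qed

\begin{remark}
Finite generation cannot be omitted from Theorem~\ref{converse}. Let $A_0\ne k$ be an algebraically closed field and $A=A_0[[\hbar]]$, so that $Z_A$ is not trivial. For any Hopf action on $A$, the Artin--Schreier theorem gives $K_E=K$. Then $E$ is dense and closed in $D_A$, and the action is trivial.
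\end{remark}

\section{Proof of Theorem \ref{filtered}}\label{pf2}

In case (ii) the domain $\widetilde A$ is Noetherian, so in both cases $H$ acts on $D=Q(\widetilde A)$ by (H2). By Proposition~\ref{tame} and (H4), it suffices to prove that this action is tame. We keep the notation $Z$, $E$, $M$, $C$, $d$.

\subsection{Case (i)}

Let $A$ be the $\hbar$-adic completion of the Rees algebra of $\widetilde A$. Then $H$ acts on $A$, and hence continuously on $D_A$. The quotient division algebra of the Rees algebra is $D(\hbar)$. It embeds in $D_A$, and the two coactions agree on it because they agree on the Rees algebra. By Proposition~\ref{valued}, the action on $D(\hbar)$ is tame.

Expanding in Laurent series, we see that $D(\hbar)^H\subset E((\hbar))$. So an element of $D$ that centralizes $E$ also centralizes $D(\hbar)^H$, and is central. Further, $C$ is contained in the corresponding algebra for $D(\hbar)$, so it is commutative and reduced.

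\subsection{Case (ii)}

We use the following lemma, valid over any field.

\begin{lemma}\label{algebraic}
For a Hopf action on a division algebra $D$, every $c\in D$ that centralizes $E$ is algebraic over $Z$, of degree at most $d$.
\end{lemma}

\begin{proof}
The left $E$-linear maps $D\to D$ form a right $D$-space of dimension at most $d$, by (H1). So there is a nontrivial identity $\sum_{i=0}^dc^ixa_i=0$, valid for all $x\in D$. Choose one with the fewest terms, and normalize one coefficient to be $1$. For $y\in D$, the identity $\sum c^ix[y,a_i]=0$ is shorter. Hence all $a_i$ are central. Now put $x=1$.
\end{proof}

By \cite[Lemmas~2.1--2.3]{EW4}, the algebra $\widetilde A$, the Hopf algebra $H$ and the action have forms over a finitely generated ring $R_0\subset k$, which we may take to be free as $R_0$-modules. After inverting finitely many primes, we may also assume the following for every homomorphism $R_0\to\overline{\mathbb F}_p$: we have $p>d$, and the reduction of $\widetilde A$ is a PI algebra whose associated graded algebra is a commutative domain. The PI degree of such an algebra is a power of $p$ \cite[Corollary~3.2(ii)]{Et}.

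For each finitely generated ring $R$ with $R_0\subset R\subset k$, choose a homomorphism $R\to\overline{\mathbb F}_p$ for some $p$. Let $D_R$ be the quotient division algebra of the resulting reduction of $\widetilde A$. The reduction of $H$ acts on it by (H2). Define $Z_R$, $E_R$, $M_R$, $C_R$ accordingly.

{\it The action on $D_R$ is tame.} An element of $D_R$ of degree at most $d$ over $Z_R$ is central, since its degree divides a power of $p$. By Lemma~\ref{algebraic}, the centralizer of $E_R$ is $Z_R$. The double centralizer theorem gives $D_R=E_RZ_R$, as in \cite[Proposition~3.3]{CEW1}. Hence $M_R=D_R\rho(Z_R)$ and $C_R=Z_R\rho(Z_R)$. So $C_R$ is a quotient of $Z_R\otimes_{Z_R\cap E_R}Z_R$. This ring is a product of fields, because $[Z_R:Z_R\cap E_R]\le d<p$ by (H1).

To return to characteristic zero, choose an ultrafilter on the set of rings $R$ that contains each set $\{R':R'\supset R\}$. Let $\mathbb D$ be the ultraproduct of the $D_R$; it is a division ring. Reduction defines a ring homomorphism $\widetilde A\to\mathbb D$. It is injective, since a nonzero coordinate in an $R_0$-basis is a unit in all large $R$. So it extends to an embedding $D\to\mathbb D$, written $x\mapsto(x_R)$. This embedding respects the coactions, since it does so on $\widetilde A$. Centrality can be tested on a finite set of generators of the $R_0$-form of $\widetilde A$. Therefore $x\in Z$ if and only if $x_R\in Z_R$ for almost all $R$.

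Let $c\in D$ centralize $E$. By Lemma~\ref{algebraic}, $c$ satisfies a monic equation of degree at most $d$ over $Z$. For almost all $R$, the element $c_R$ then satisfies such an equation over $Z_R$, and so is central. Thus $c\in Z$. Finally, an element of $C$ is a finite sum $\sum a_i\rho(b_i)$ with central coordinates, so almost all of its reductions lie in $C_R$. Hence $C$ embeds in the ultraproduct of the $C_R$, and is commutative and reduced. \qed

\begin{remark}\label{PIrem}
Etingof \cite[Question~1.1]{Et} asks whether every filtered deformation of a finitely generated commutative domain in characteristic $p$ is PI. A positive answer would make Theorem~\ref{filtered}(ii) apply whenever $\operatorname{gr}\widetilde A$ is finitely generated. For filtrations by finite dimensional subspaces, the answer is known to be positive in dimension at most two \cite{Be} and for polynomial algebras in three variables \cite{BL}.

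The valuation alone cannot replace this hypothesis. Indeed, the group algebra of the integral Heisenberg group embeds in the formal quantum torus with $xy=(1+\hbar)yx$. Yet it is graded by each finite quotient $G$ of that group, so the semisimple Hopf algebra $(kG)^*$ acts on it inner-faithfully, and $G$ may be nonabelian.
\end{remark}

\end{document}
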